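\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assHS}{Assumption (HS)}
\newtheorem*{assHE}{Assumption (HE)}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vel}{\mathsf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mc}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\title{\textbf{Relativistic Virial Inequalities up to the Critical Coupling}}
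\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cossetti, Fanelli and Pizzichillo proved that the massless Dirac operator in $\R^d$ with a Hermitian matrix potential $V$ has no eigenvalues if $|\nabla V|\le C|x|^{-2}$ with $C<(d-2)/4$ and $V$ almost commutes with the Dirac matrices. We show that, for potentials vanishing at infinity, the exact range is $C\le (d-1)/2$. No commutator condition is needed, and only the size of $V$ has to be restricted, not that of its derivatives. In the massive case we give a condition whose Coulomb and inverse-square constants are both optimal. Everywhere below these thresholds we prove resolvent bounds at all energies and global-in-time local smoothing estimates, for scaling-critical potentials without any symmetry.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification}: 81Q10, 35Q41, 35P05.}
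\footnotetext{\emph{Keywords}. Dirac operators, Coulomb-type potentials, optimal constants, absence of eigenvalues, local smoothing.}}

\section{Introduction}

A quantum particle may stay trapped in a bound state or escape to infinity. The classical way to rule out trapping is to find an observable whose expectation increases along the flow. For the Schr\"odinger equation the generator of dilations $G$ does this, because $i[-\Delta,G]=-2\Delta$ is positive. Under suitable conditions on the potential one deduces that there are no eigenvalues. Localized versions of $G$ bound the time that the particle spends in a ball.

For a relativistic particle of mass $m\ge0$ in $\R^d$, $d\ge2$, the free Hamiltonian is
\[
H_D=D+m\beta,\qquad D=-i\alpha\cdot\nabla .
\]
Here $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices of size $N=2^{\lfloor(d+1)/2\rfloor}$ whose squares are the identity. Now $i[H_D,G]=D$ has no sign. Cossetti, Fanelli and Pizzichillo~\cite{CFP} restored positivity by using $\{H_D,iG\}$ as a virial operator. Their Theorems~1.3 and~1.4 state that, for $d\ge3$, under a self-adjointness assumption and for $V$ smooth away from the origin, $H_D+V$ has no eigenvalues if
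\begin{gather}
|\nabla V|\le\frac{C_1}{|x|^2},\qquad |[\alpha_j,V]|\le\frac{C_2}{|x|},\qquad
|x\cdot\nabla\{V,\beta\}|\le\frac{C_3}{|x|^2},\qquad |[\beta,V]|\le\frac{C_4}{|x|^2},\label{eq:CFP1}\\
\frac{4C_1}{d-2}+C_2+\frac{2mC_3}{(d-2)^2}+\frac{2mC_4}{d-2}<1.\label{eq:CFP2}
\end{gather}
The last two bounds in~\eqref{eq:CFP1} are dropped when $m=0$. Their Theorems~1.8--1.11 give local smoothing for small potentials that are better than Coulomb by a power of $|x|$, both at zero and at infinity.

\medskip
Our purpose is to find how large the potential can be in these results, and to prove local smoothing at the Coulomb scale itself. Throughout, $V\colon\R^d\to\C^{N\times N}$ is measurable and Hermitian, $|V(x)|$ is the operator norm, and
\[
\kappa:=\frac{d-1}{2},\qquad \nu:=\big\||x|V\big\|_{L^\infty}<\infty .
\]
We let $H$ act as $H_D+V$, in the sense of distributions, on
\begin{equation}\label{eq:domain}
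\D(H)=\{\psi\in L^2:\ |x|^{-1/2}\psi\in L^2,\ (H_D+V)\psi\in L^2\}.
\end{equation}
We write $V_e=\frac12(V+\beta V\beta)$ and $V_o=\frac12(V-\beta V\beta)$ for the parts of $V$ that commute and anticommute with $\beta$. We also set $\Omega_j=\{2^j\le|x|<2^{j+1}\}$.

Two assumptions limit the radial oscillations of $V$, one for the stationary problem and one for the evolution. In both, $V_1$ and $V_2$ are Hermitian and $\partial_r$ is the distributional radial derivative.

\begin{assHS}
Outside some ball $V=V_1+V_2$, where
\[
\limsup_{|x|\to\infty}|x||V_1(x)|<\tfrac12,\qquad \lim_{|x|\to\infty}|x||\partial_rV_2(x)|=0 .
\]
\end{assHS}

\begin{assHE}
On $\R^d\setminus\{0\}$ one has $V=V_1+V_2$, where
\[
\Lambda:=\sum_{j\in\Z}\big\||x|V_1\big\|_{L^\infty(\Omega_j)}+\big\||x|^2\partial_rV_2\big\|_{L^\infty}<\infty .
\]
\end{assHE}

\begin{remark}
No smallness of $\Lambda$ is required, and (HE) implies (HS). The operator $H$ is always symmetric. For $\nu<\kappa$ it is self-adjoint, and is the usual distinguished realization (Lemma~\ref{lem:sa}). Any self-adjoint realization with domain in $H^1$, as in~\cite{CFP}, is a restriction of $H$ and hence equals $H$.
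\end{remark}

We begin with the stationary results.

\begin{theorem}[Massless case: no eigenvalues up to the critical coupling]\label{thm:massless}
Let $d\ge2$, $m=0$, and assume \textup{(HS)}. If
\begin{equation}\label{eq:size0}
|V(x)|\le\frac{d-1}{2|x|},
\end{equation}
then $\sigma_p(H)=\varnothing$. In particular this holds if $V$ vanishes at infinity and $|\partial_rV|\le\frac{d-1}{2}|x|^{-2}$.
\end{theorem}

\begin{theorem}[Massive case: no eigenvalues up to the critical couplings]\label{thm:massive}
Let $d\ge3$, $m>0$, and assume \textup{(HS)}. Suppose that, for some $0\le\mu<\frac{d-2}2$ and $0<\theta\le1$,
\begin{equation}\label{eq:sizem}
|V_o(x)|\le\frac{\mu}{|x|},\qquad
\frac{|V_e(x)|^2}{\big(\frac{d-1}{2}-\mu\big)^2}+\frac{2m\,|V_e(x)|}{\big(\frac{d-2}{2}-\mu\big)^2}\le\frac{\theta}{|x|^2}.
\end{equation}
Then $\sigma_p(H)=\varnothing$.
\end{theorem}

\begin{remark}[The two critical scales]
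Condition~\eqref{eq:sizem} allows $V_e$ to be of Coulomb size at zero and of inverse-square size at infinity, while $V_o$ may be of Coulomb size everywhere. If $V_e=0$, then~\eqref{eq:size0} and (HS) suffice for all $m\ge0$ and $d\ge2$. Indeed, for an eigenfunction $\psi$ of $H$ the span of $\psi$ and $\beta\psi$ is then invariant under $D+V$, and Theorem~\ref{thm:massless} applies.
\end{remark}

\begin{remark}[Comparison with earlier work on eigenvalues]
Under~\eqref{eq:CFP1}, $V$ has a limit $V_\infty$ at infinity and $|V-V_\infty|\le C_1/|x|$. The matrix $V_\infty$ commutes with the $\alpha_j$, and also with $\beta$ if $m>0$. It is therefore a scalar, except that for $m=0$ and odd $d$ it may contain a multiple of $\alpha_1\cdots\alpha_d$. Such a term changes the free operator, and this is the one case of~\cite{CFP} that we do not treat.

Otherwise we may take $V_\infty=0$. For $m=0$, Theorem~\ref{thm:massless} replaces~\eqref{eq:CFP2} by $C_1\le\frac{d-1}2$. For electrostatic potentials in $\R^3$, the range $C_1<\frac14$ becomes $C_1\le1$. For $m>0$, \eqref{eq:CFP1} gives $|V_e|\le C_3/(4|x|^2)$, so that by~\eqref{eq:CFP2}
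\[
|x|^2\big(|V_e|^2+2m|V_e|\big)\le C_1^2+\tfrac12mC_3<\big(\tfrac{d-2}2-C_1\big)^2 .
\]
Thus~\eqref{eq:sizem} holds with $\mu=C_1$ and $\theta<1$, and $C_2$, $C_4$ play no role. The earlier multiplier results of~\cite{ACM} have smaller constants, but they include gauge-invariant conditions on a magnetic field, which we do not consider.

Two ingredients of Theorem~\ref{thm:massless} have close precedents. Kalf, \=Okaji and Yamada~\cite{KOY15} excluded zero modes for $\nu<\kappa$. Embedded eigenvalues were excluded under various conditions at infinity in~\cite{BG,Vog,KOY03}, and by Arita and Ito~\cite{AI} for a class of bounded long-range matrix potentials. For that class and $\nu<\kappa$, Theorem~\ref{thm:massless} follows by combining~\cite{KOY15} and~\cite{AI}. For sharp bounds on embedded eigenvalues in one dimension see~\cite{KLY}. Sharp Hardy inequalities and eigenvalue bounds in the gap, for $d=3$, are in~\cite{DELV,CPV}. Our main contributions are Theorem~\ref{thm:massive} and the quantitative results below.
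\end{remark}

We turn to the evolution. The Morrey--Campanato norm and its dual are
\[
\mc{\psi}^2=\sup_{R>0}\frac1R\int_{|x|\le R}|\psi|^2\,dx,\qquad
\mc{f}_*=\sum_{j\in\Z}2^{j/2}\|f\|_{L^2(\Omega_j)} .
\]
Let $\vel(\lambda)=(1-m^2/\lambda^2)_+^{1/2}$ be the classical speed at energy $\lambda$, so that $\vel\equiv1$ if $m=0$.

\begin{theorem}[Resolvent bound and local smoothing at the Coulomb scale]\label{thm:smoothing}
Assume \textup{(HE)} and one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $d\ge2$, $m=0$ and $\nu<\frac{d-1}2$;
\item $d\ge3$, $m>0$ and~\eqref{eq:sizem} holds with $\mu<\frac{d-2}{2}$ and $\theta<1$.
\end{enumerate}
Then $H$ is self-adjoint and $\sigma(H)=\sigma(H_D)$ is purely absolutely continuous. For $f\in L^2$,
\begin{equation}\label{eq:resolvent}
\vel(\Re z)\,\mc{(H-z)^{-1}f}\le C\mc{f}_*
\end{equation}
whenever $0<|\Im z|\le|\Re z|-m$, and for all $z\notin\R$ if $m=0$. For $\psi_0\in L^2$,
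\begin{equation}\label{eq:smoothing}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}\big|\vel(H)^{1/2}e^{-itH}\psi_0\big|^2\,dx\,dt\le C\|\psi_0\|_{L^2}^2 .
\end{equation}
The constant depends only on $d$, $\Lambda$, and on $\nu$ in case \textup{(a)} or $\mu,\theta$ in case \textup{(b)}.
\end{theorem}

The estimates of~\cite{CFP} involve one derivative of the solution. They are sensitive to the singularity of $V$ and have a threshold of their own. Let $\nabla_{\tan}$ be the tangential part of the gradient.

\begin{theorem}[Local smoothing for the gradient]\label{thm:gradient}
In Theorem~\ref{thm:smoothing}, suppose also that either $d=3$ and $V_2=0$, or $d\ge4$ and $\nu_2:=\||x|V_2\|_{L^\infty}<\frac{d-3}2$. Then for $\psi_0\in\D(H)$ the solution $\psi=e^{-itH}\psi_0$ satisfies
\begin{multline}\label{eq:gradient}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|\nabla\psi|^2\,dx\,dt
+\int_\R\int_{\R^d}\Big(\frac{|\nabla_{\tan}\psi|^2}{|x|}+(d-3)\frac{|\psi|^2}{|x|^3}\Big)dx\,dt\\
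+\sup_{R>0}\frac1{R^2}\int_\R\int_{|x|=R}|\psi|^2\,d\sigma\,dt\le C\|H\psi_0\|_{L^2}^2 ,
\end{multline}
where $C$ may now also depend on $\nu_2$.
\end{theorem}

\begin{remark}[Comparison with earlier work on smoothing]
Theorem~\ref{thm:gradient} contains \cite[Thms.~1.8--1.11]{CFP}. The potentials there satisfy (HE) with $V_2=0$. For $d\ge4$ their smallness conditions force $\nu<\frac16$ and $2m|x|^2|V_e|<\frac16(d-1)(d-3)$. For $d=3$ they force both quantities below $\frac1{12}$. So (a) or (b) holds.

Global smoothing is also known for small potentials that beat the Coulomb scale by a logarithm~\cite{DF,CD}, for magnetic fields satisfying a smallness condition~\cite{BDF}, and for large short-range potentials under spectral assumptions~\cite{DO,EGG}. For long-range potentials, resolvent bounds are known locally in the energy (see~\cite{AI} and its references), and near $\pm m$ for certain potentials with small coupling~\cite{BoG}. The exact Coulomb potential has been treated through its explicit generalized eigenfunctions~\cite{CS,CDXZ}. The paper~\cite{CDXZ} also proves Strichartz estimates, which we do not address. We know of no earlier global estimate for general matrix potentials of Coulomb size, even with small coupling.
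\end{remark}

None of the thresholds above can be improved.

\begin{proposition}[Optimality]\label{prop:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Let $m=0$ and $c>\frac{d-1}2$. There is a smooth $V$ with $|V|\le c|x|^{-1}$, $|\nabla V|\le c|x|^{-2}$ and $0\in\sigma_p(H)$. For $d\ge3$ it can be taken scalar and compactly supported.
\item For all $d\ge3$, $m>0$ and $0\le\mu<\frac{d-2}2$, Theorem~\ref{thm:massive} becomes false if either denominator on the left of the second inequality in~\eqref{eq:sizem} is increased.
\item For $d\ge3$, Theorem~\ref{thm:massless} becomes false if \textup{(HS)} allows $\limsup|x||V_1|=\frac12$.
\item Let $m=0$, and let $\eta\ge0$ be measurable, vanish near $0$, and satisfy $\sup\eta<\kappa$ and $\int_0^\infty\eta\,dr/r=\infty$. Then~\eqref{eq:smoothing} fails for some $V$ with $|V(x)|=\eta(|x|)/|x|$.
\item Let $m=0$, $d\ge3$, $\frac{d-3}2\le\mu<\kappa$ and $\mu>0$. Then~\eqref{eq:gradient} fails for $V=-i\mu(\alpha\cdot x)\beta/|x|^2$.
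\end{enumerate}
\end{proposition}

The proofs separate two tasks that a single virial identity has to perform at once. The size of $V$ matters only at distances below one wavelength, where a sharp Hardy inequality applies. Further out we use a virial inequality with an exponential weight, in which the long-range part of $V$ cancels to leading order whatever its matrix structure. The mass is removed beforehand by rescaling the upper and lower spinor components by reciprocal radial factors.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the tools. Section~\ref{sec:spectral} contains the removal of the mass, the virial inequality, and the proofs of Theorems~\ref{thm:massless} and~\ref{thm:massive}. Theorems~\ref{thm:smoothing} and~\ref{thm:gradient} are proved in Section~\ref{sec:smoothing}. Appendix~\ref{app:hardy} proves the two lemmas of Section~\ref{sec:prelim}, and Appendix~\ref{app:examples} proves Proposition~\ref{prop:sharp}.

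\section{Preliminaries}\label{sec:prelim}

\begin{itemize}
\item We write $r=|x|$ and $P_\pm=\frac12(1\pm\beta)$. The norm and scalar product of $L^2(\R^d;\C^N)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\item Directly from the definitions,
\[
|(f,\psi)|\le\sqrt2\,\mc f_*\mc\psi,\qquad \mc\psi\le\|r^{-1/2}\psi\|,\qquad \|r^{1/2}f\|\le\sqrt2\,\mc f_* .
\]

\item Let $\mathfrak h=L^2(\mathbb S^{d-1};\C^N)$. The map $\psi\mapsto\tilde\psi(r)=r^\kappa\psi(r\,\cdot)$ is unitary onto $L^2((0,\infty);\mathfrak h)$. For $\mathfrak h$-valued functions, $|\cdot|$ and $\ip\cdot\cdot$ refer to $\mathfrak h$, and a prime is the derivative in $r$. Set
\[
J=-i\alpha\cdot\frac{x}{r},\qquad K=\kappa-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).
\]
Then
\begin{equation}\label{eq:polar}
\widetilde{D\psi}=J\Big(\partial_r-\frac Kr\Big)\tilde\psi,\qquad
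J^*=-J=J^{-1},\quad JK=-KJ,\quad J\beta=-\beta J,\quad K\beta=\beta K .
\end{equation}
The spin-orbit operator $K$ is self-adjoint on $H^1(\mathbb S^{d-1};\C^N)$, and
\[
|K|\ge\kappa,\qquad K^2-K=-\Delta_{\mathbb S^{d-1}}+\kappa(\kappa-1).
\]
In particular $|Kv|$ is equivalent to the $H^1(\mathbb S^{d-1})$ norm of $v$. These facts are standard; see~\cite[Sec.~4.6]{Th} and~\cite{KOY15}.

\item All hypotheses are invariant under $(\alpha,\beta,V)\mapsto(-\alpha,-\beta,-V)$, which turns $H$ into $-H$. So it suffices to consider energies $\lambda\ge0$. They are also invariant under the dilations $(V,m,\lambda)\mapsto(sV(s\,\cdot),sm,s\lambda)$. Dilations preserve $\nu,\nu_2,\mu,\theta$, and shifting the dyadic grid changes a dyadic sum by at most an absolute factor.

\item We use Kato's criterion (\cite{Ka66}, \cite[Thms.~XIII.23 and XIII.25]{RS}). Let $H$ be self-adjoint and let $A$ be a bounded operator with values in a Hilbert space. If $\|A\one_I(H)\|^2\le C|I|$ for all bounded intervals $I$, then
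\begin{equation}\label{eq:kato}
\int_\R\|Ae^{-itH}\psi_0\|^2\,dt\le2\pi C\|\psi_0\|^2,
\end{equation}
and the range of $A^*$ lies in the absolutely continuous subspace of $H$.
\end{itemize}

The next lemma is a variable-mass version of the Kato--Nenciu inequality~\cite{Ne,Ka83,ADV}; for $M=\epsilon=0$ see also~\cite{KOY15}.

\begin{lemma}\label{lem:hardy}
Let $M(r)$ be real and bounded, let $\epsilon\in\R$, and let $\phi\in H^1_{\rm loc}(\R^d\setminus\{0\})$ with $r^{-1/2}\phi\in L^2$. Then
\begin{equation}\label{eq:hardy}
\kappa\|r^{-1/2}\phi\|\le\|r^{-1/2}K\phi\|\le\|r^{1/2}(D+M\beta-i\epsilon)\phi\|,
\end{equation}
and the two outer terms are equal only if $\phi=0$. Moreover, if $0<\gamma(r)\le\kappa$ and $|D\phi|\le(\kappa-\gamma)|\phi|/r+w$ pointwise, then
\begin{equation}\label{eq:hardyw}
\int\frac{\gamma|\phi|^2}{r}\,dx\le\int\frac{r\,w^2}{\gamma}\,dx .
\end{equation}
\end{lemma}

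\begin{lemma}\label{lem:sa}
The operator $H$ is symmetric. If $\nu<\kappa$, it is self-adjoint and $\sigma_{\rm ess}(H)=\sigma(H_D)$.
\end{lemma}

\section{On the point spectrum up to the critical coupling}\label{sec:spectral}

\subsection{Removing the mass}

\begin{lemma}\label{lem:reduction}
Assume~\eqref{eq:size0} if $m=0$, and~\eqref{eq:sizem} if $m>0$. Let $\lambda\ge0$ and $p=(\lambda^2-m^2)_+^{1/2}$. There are a locally Lipschitz function $y(r)\in(0,1]$, a bounded real function $M(r)$ and a Hermitian potential $U$ such that, with $S=y^{-1/2}P_++y^{1/2}P_-$,
\begin{equation}\label{eq:reduction}
S(H_D+V-\lambda)S=D+M\beta+U-p,\qquad |U|\le\frac{\nu_*}{r},\qquad \frac1y\le1+Cmr
\end{equation}
on $\R^d\setminus\{0\}$. The constants $\nu_*\in[\nu,\kappa]$ and $C$ depend only on $\nu$ if $m=0$, and only on $d,\mu,\theta$ if $m>0$. In cases \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:smoothing}, $\nu_*<\kappa$.

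If $p=1$ and $\delta:=\lambda-m=(\lambda+m)^{-1}$, then $y\ge\delta$, $0\le M\le1$, and
\begin{equation}\label{eq:far}
y=\delta,\qquad M=0,\qquad U=V_o+\delta V_e+2mV_eP_+\qquad\text{for }r\ge\kappa .
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$ take $y=1$, $M=0$, $U=V$ and $\nu_*=\nu$. For $m>0$ put
\[
\ell=\sqrt\theta\,\big(\tfrac{d-2}2-\mu\big),\qquad k=\ell+\tfrac12,\qquad \nu_*=\mu+k .
\]
Then $\nu_*\le\kappa$, with strict inequality if $\theta<1$. Since $k\ge\sqrt\theta(\kappa-\mu)$, condition~\eqref{eq:sizem} gives
\begin{equation}\label{eq:kl}
k^{-2}|V_e|^2+2m\ell^{-2}|V_e|\le r^{-2}.
\end{equation}
In particular $\nu\le\nu_*$.

\emph{Step 1: the profile at the threshold.} For $0<t<1$ let
\[
\Gamma(t)=\Big(\frac{t^2}{k^2}+\frac{1-t^2}{\ell^2}\Big)^{-1/2}.
\]
By convexity of $s\mapsto s^{-1/2}$, and by differentiation,
\[
\ell\le\Gamma(t)\le t^2k+(1-t^2)\ell=k-\frac{1-t^2}2,\qquad
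\frac{t\Gamma'(t)}{\Gamma(t)}\le\frac{t^2\Gamma(t)^2}{\ell^2}\le\frac{t^2}{1-t^2}.
\]
Consider the relation $2mr=\Gamma(t)(t^{-1}-t)$. It satisfies
\[
-\frac{d\log r}{d\log t}=\frac{1+t^2}{1-t^2}-\frac{t\Gamma'}{\Gamma}\ge\frac1{1-t^2}.
\]
So it defines a smooth decreasing bijection $t=y_0(r)$ from $(0,\infty)$ onto $(0,1)$, with $r|y_0'|/y_0\le1-y_0^2$. Writing $\Gamma=\Gamma(y_0(r))$, we obtain
\begin{equation}\label{eq:profile}
\Gamma+\frac{r|y_0'|}{2y_0}\le k,\qquad \frac1{y_0}\le1+\frac{2mr}{\ell}.
\end{equation}
The function $w=\Gamma y_0/r$ satisfies $w+2m=\Gamma/(ry_0)$ and $k^{-2}w^2+2m\ell^{-2}w=r^{-2}$. By~\eqref{eq:kl} we have $|V_e|\le w$, and hence
\begin{equation}\label{eq:even}
\frac{|V_e|}{y_0}\le\frac\Gamma r,\qquad y_0(|V_e|+2m)\le\frac\Gamma r .
\end{equation}

\emph{Step 2: general energies.} Let $\delta=(|\lambda-m|/(\lambda+m))^{1/2}$, which agrees with the statement when $p=1$. Let $y=\max(y_0,\delta)$. We have $S\alpha_jS=\alpha_j$, $SV_oS=V_o$ and $S'=-\frac{y'}{2y}\beta S$. So the identity in~\eqref{eq:reduction} holds with
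\[
M=p+\frac{m-\lambda}{y},\qquad
U=V_o-\frac{y'}{2y}J\beta+\frac{V_e}{y}P_++(yV_e-q)P_-,\qquad
q=(\lambda+m)y+\frac{\lambda-m}{y}-2p .
\]
The function $M$ is bounded, because either $\delta>0$ or $\lambda=m$. Moreover
\[
q=(\lambda+m)\frac{(y-\delta)^2}{y}\quad\text{if }\lambda\ge m,\qquad
q=(\lambda+m)\frac{y^2-\delta^2}{y}\quad\text{if }\lambda<m .
\]
In both cases $0\le q\le2my$. In the first case this uses $y-\delta\le y(1-\delta)$ and $(1-\delta)^2\le1-\delta^2=2m/(\lambda+m)$.

Where $y_0>\delta$, inequalities~\eqref{eq:profile} and~\eqref{eq:even} give $r|U|\le\mu+k$. Where $y_0<\delta$, we have $y'=q=0$ and $y\ge y_0$, so $r|U|\le\mu+\Gamma\le\mu+k$. This proves~\eqref{eq:reduction}.

Finally let $p=1$. Then $M=1-\delta/y\in[0,1]$ and $\delta^{-1}-\delta=2m$. If $y_0(r)>\delta$, then $2mr<k(\delta^{-1}-\delta)$, that is, $r<k\le\kappa$. This gives~\eqref{eq:far}.
\end{proof}

At momentum $p=1$ we are thus led to the operator $D+W-1$ with $W=U+M\beta$. Fix $r_0>0$. We call a potential $W$ \emph{admissible} on $\{r\ge r_0\}$ if $W=W_1+W_2$ there, with $W_2$ Hermitian and
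\begin{equation}\label{eq:adm}
\sum_j\big\|(r|W_1|-\omega)_+\big\|_{L^\infty(\Omega_j\cap\{r\ge r_0\})}\le L,\qquad
r|W_2|\le L,\qquad r|\partial_rW_2|\le\varepsilon(r).
\end{equation}
Here $0\le\omega<\frac12$, $L<\infty$, and $\varepsilon$ is a bounded function tending to $0$ at infinity.

\begin{lemma}\label{lem:adm}
In Lemma~\ref{lem:reduction} let $p=1$ and $W=U+M\beta$. Under \textup{(HS)}, $W$ is admissible for every $r_0>0$. Under \textup{(HE)} one can take $\omega=0$ and $\varepsilon=L/r$, with $L$ depending only on $d,\Lambda,r_0$.
\end{lemma}

\begin{proof}
The map $\Pi V=V_o+\delta V_e=\frac{1+\delta}2V-\frac{1-\delta}2\beta V\beta$ preserves Hermitian matrices and does not increase their norm. Put $W_2=(1-\chi(r/R_0))\Pi V_2$, where $R_0\ge\kappa$ is large under (HS) and $R_0=\kappa$ under (HE). Note that $r|V_2|\le\nu+r|V_1|$. The remainder $W_1=W-W_2$ is bounded for $r_0\le r\le2R_0$. For $r\ge2R_0$, \eqref{eq:far} and~\eqref{eq:sizem} give $|W_1|\le|V_1|+2m|V_e|\le|V_1|+\kappa^2r^{-2}$. All bounds in~\eqref{eq:adm} follow.
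\end{proof}

\subsection{The virial identity}

We use an energy on spheres, as Kato~\cite{Ka59}, Cardoso and Vodev~\cite{CV} and Datchev~\cite{Da} did for Schr\"odinger operators. For Carleman weights in the Dirac setting see~\cite{BG}.

Let $W$ be admissible, let $b$ be a smooth real function on $[r_0,\infty)$, and let $\Phi(r)=\int_{2r_0}^rb$. For $\phi\in H^1(\R^d)$ vanishing on $\{r\le r_0\}$, put $f=(D+W-1)\phi$ and
\[
v=e^\Phi\tilde\phi,\qquad h=-Je^\Phi\tilde f,\qquad X=\Big(b-J+\frac Kr\Big)v,\qquad
Z=\frac K{r^2}-b',\qquad \mathcal A=\frac{|Kv|^2-\ip{Kv}v}{r^2}.
\]
By~\eqref{eq:polar},
\begin{equation}\label{eq:ode}
v'=X+JWv+h .
\end{equation}
The virial functional is
\begin{equation}\label{eq:F}
F(r)=\tfrac12|X|^2+\tfrac12(1+b^2-b')|v|^2-\tfrac12\mathcal A-\ip{W_2v}v .
\end{equation}

\begin{lemma}[Virial identity]\label{lem:identity}
The function $F$ is locally absolutely continuous, $F(r_0)=0$, and
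\begin{multline}\label{eq:identity}
F'=2b|X|^2+\frac{\mathcal A}r+\Big(bb'-\frac{b''}2\Big)|v|^2-\ip{W_2'v}v
+\Re\ip{JW_2v}{2bX+Zv}\\
+\Re\ip{JW_1v+h}{2(b+J)X+Zv-2W_2v}.
\end{multline}
\end{lemma}

\begin{proof}
Expanding $|X|^2$ gives $F=\ip{(T-W_2)v}v$, where
\[
T=1+b^2-\frac{b'}2+\frac{(b+J)K}r+\frac K{2r^2}.
\]
The operator $T$ is symmetric and of first order on the sphere, and $2Tv=2(b+J)X+Zv$. For smooth $\phi$,
\[
F'=2\Re\ip{v'}{(T-W_2)v}+\ip{(T'-W_2')v}v .
\]
Both $F$ and the right-hand side depend continuously on $\phi\in H^1$, with values in $L^1_{\rm loc}([r_0,\infty))$. So this formula and $F(r_0)=0$ extend by density. Next,
\begin{align*}
2\Re\ip X{Tv}&=2b|X|^2+\frac{|Kv|^2}{r^3}+\frac{\ip{(b+J)Kv}v}{r^2}-bb'|v|^2-\frac{b'}r\ip{Kv}v,\\
\ip{T'v}v&=\Big(2bb'-\frac{b''}2\Big)|v|^2+\frac{b'}r\ip{Kv}v-\frac{\ip{(b+J)Kv}v}{r^2}-\frac{\ip{Kv}v}{r^3}.
\end{align*}
Their sum gives the first three terms of~\eqref{eq:identity}. Since $J$ is unitary and skew-adjoint,
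\[
-2\Re\ip X{W_2v}+\Re\ip{JW_2v}{2(b+J)X+Zv-2W_2v}=\Re\ip{JW_2v}{2bX+Zv}.
\]
This cancellation is the reason no commutator condition is needed. The remaining part $JW_1v+h$ of~\eqref{eq:ode} gives the last term of~\eqref{eq:identity}.
\end{proof}

\subsection{The choice of the weight}

Let $\eta_j$ be the $j$-th term of the sum in~\eqref{eq:adm}, and put $\eta(r)=\sum_j\eta_j\chi(2^{-j-1}r)(1-\chi(2^{1-j}r))$. Then
\[
r|W_1|\le\omega+\eta,\qquad \sum_j\sup_{[2^j,2^{j+1}]}\eta\le3L,\qquad r|\eta'|+r^2|\eta''|\le CL .
\]
Fix $a>0$ with $2\omega+\sqrt{6L/a}<1$. For a large parameter $\tau$ set
\begin{equation}\label{eq:weight}
b(r)=\tau r^{-1/4}\chi(r/\tau^8)+\frac{a\,\eta(r)}r,\qquad
E(r)=\Big(\frac12+2rb\Big)|X|^2+\Big(\frac12+\frac{b^2}4\Big)|v|^2+\frac{|Kv|^2}{2r^2}.
\end{equation}
Positive constants $c,C$ may depend on $d,r_0,\omega,L,\varepsilon$, but not on $\tau$. Constants $C_\tau$ may also depend on $\tau$. For large $\tau$,
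\begin{equation}\label{eq:Phi}
1+b\le C\tau,\qquad \Phi\le0\ \text{ on }[r_0,2r_0],\qquad c\tau\le\Phi\le C_\tau\ \text{ on }[3r_0,\infty).
\end{equation}
Also $rb\le C_\tau$, so that
\begin{equation}\label{eq:L1}
\int_{r_0}^\infty(E+|F|)\,dr\le C_\tau\|\phi\|_{H^1}^2,\qquad\text{and hence}\qquad \liminf_{r\to\infty}r|F(r)|=0 .
\end{equation}

\begin{proposition}[Virial inequality]\label{prop:virial}
For $\tau\ge\tau_0(d,r_0,\omega,L,\varepsilon)$ one has, almost everywhere,
\begin{align}
(rF)'&\ge cE-Cr(1+b)|h|\sqrt E&&\text{for }r\ge r_0.\label{eq:V1}
\end{align}
If $\omega=0$ and $\varepsilon=L/r$, then also
\begin{align}
F'&\ge\frac{|Kv|^2}{r^3}-C\Big(\eta+\frac1r\Big)\frac Er-C|h|\sqrt E&&\text{for }r\ge2\tau^8.\label{eq:V2}
\end{align}
\end{proposition}

\begin{proof}
Let $o(1)$ denote quantities that tend to zero as $\tau\to\infty$, uniformly in $r\ge r_0$. Since $b\to\infty$ uniformly on bounded intervals,
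\begin{equation}\label{eq:small}
r^{-1}+\varepsilon(r)=o(1)(1+b).
\end{equation}
For $r\le\tau^8$ we have $rb'=-b/4+O(1/r)$ and $r^2b''=O(b+1/r)$. For $r\ge\tau^8$ the quantities $b$, $rb'$ and $r^2b''$ are $O(1/\tau)$. Thus
\[
rb'=-\tfrac14b+o(1)(1+b),\qquad r|b'|+r^2|b''|\le C(1+b),\qquad r|Zv|+r|W_2v|\le C\sqrt E .
\]

\emph{Kinetic terms.} By~\eqref{eq:F} and~\eqref{eq:identity}, the terms of $(rF)'$ that contain neither $W$ nor $h$ add up to
\[
\Big(\frac12+2rb\Big)|X|^2+\frac12\big(1+b^2+2rbb'-b'-rb''\big)|v|^2+\frac{\mathcal A}2=(1+o(1))E .
\]
Here we used~\eqref{eq:small} in the form $|v|/r=o(1)\sqrt E$.

\emph{Potential terms.} Again by~\eqref{eq:small}, each of the following is $o(1)E$:
\begin{gather*}
|\ip{(W_2+rW_2')v}v|\le\Big(\frac Lr+\varepsilon\Big)|v|^2,\qquad
2rb|W_2v||X|\le2L\sqrt{\frac br}\,|v|\cdot\sqrt{rb}\,|X|,\\
r\big(|W_1v|+|W_2v|\big)\big(|Zv|+2|W_2v|\big)\le C\frac{|v|}r\sqrt E .
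\end{gather*}
One potential term remains, namely
\begin{equation}\label{eq:mainW}
2r|\ip{JW_1v}{(b+J)X}|\le2(\omega+\eta)\sqrt{1+b^2}\,|v||X| .
\end{equation}
By the arithmetic-geometric mean inequality, $E\ge\sqrt{(1+4rb)(1+b^2/2)}\,|v||X|$. Moreover
\[
(1+4rb)(1+b^2/2)\ge\max(1,2a\eta)\,(1+b^2).
\]
The bound with $2a\eta$ follows from $rb\ge a\eta$. The bound with $1$ holds if $4rb\ge1$ or $b\le8r$. For large $\tau$ the first alternative is true on $[r_0,\tau^8]$ and the second on $[\tau^8,\infty)$. Hence~\eqref{eq:mainW} is at most
\[
\big(2\omega+\sqrt{2\eta/a}\big)E\le\big(2\omega+\sqrt{6L/a}\big)E .
\]
The terms containing $h$ are bounded by $Cr(1+b)|h|\sqrt E$. The choice of $a$ now gives~\eqref{eq:V1}.

For $r\ge2\tau^8$ we have $b+r|b'|+r^2|b''|\le C/r$. If $\omega=0$ and $\varepsilon=L/r$, the terms of~\eqref{eq:identity} containing $W_1$ are $O(\eta E/r)$, and those containing $h$ are $O(|h|\sqrt E)$. Apart from $2b|X|^2\ge0$ and $|Kv|^2/r^3$, all other terms are $O(E/r^2)$. This is~\eqref{eq:V2}.
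\end{proof}

\subsection{Proof of the absence of eigenvalues}

\begin{proof}[Proof of Theorems~\ref{thm:massless} and~\ref{thm:massive}]
Let $H\psi=\lambda\psi$. Since $H$ is symmetric, we may assume $\lambda\ge0$. By ellipticity $\psi$ is in $H^1$ outside any ball centered at the origin. Put $\phi=S^{-1}\psi$, with $S$ from Lemma~\ref{lem:reduction}. Then $|\phi|^2\le(1+Cmr)|\psi|^2$, so $r^{-1/2}\phi\in L^2$.

If $\lambda\le m$, then $(D+M\beta)\phi=-U\phi$. Therefore $\|r^{1/2}(D+M\beta)\phi\|\le\kappa\|r^{-1/2}\phi\|$, and $\phi=0$ by Lemma~\ref{lem:hardy}.

If $\lambda>m$, rescale so that $p=1$. Then $\phi\in L^2$ and $(D+W-1)\phi=0$ away from the origin. By Lemma~\ref{lem:adm}, $W$ is admissible for any $r_0>0$. Apply Proposition~\ref{prop:virial} to $(1-\chi(r/r_0))\phi\in H^1$. The corresponding $h$ is supported in $[r_0,2r_0]$, where $|h|\le C|\tilde\phi|$. Integrating~\eqref{eq:V1} and using~\eqref{eq:Phi} and~\eqref{eq:L1}, we get
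\[
e^{2c\tau}\int_{|x|\ge3r_0}|\phi|^2\,dx\le2\int E\,dr\le C\int r^2(1+b)^2|h|^2\,dr\le C\tau^2\|\phi\|^2 .
\]
Letting $\tau\to\infty$ shows that $\phi=0$ for $r\ge3r_0$. As $r_0$ is arbitrary, $\phi=0$.

For the last sentence of Theorem~\ref{thm:massless}, integrate $\partial_rV$ from infinity to get~\eqref{eq:size0}, and take $V_1=0$ in (HS).
\end{proof}

\section{Local smoothing at the Coulomb scale}\label{sec:smoothing}

\subsection{The estimate at unit momentum}

We now combine the Hardy inequality near the origin with the virial inequality away from it.

\begin{proposition}\label{prop:unit}
Let $|W|\le\nu_*/r+1$ with $\nu_*<\kappa$, and put $r_0=\min(1,\kappa-\nu_*)/16$. Suppose that $W$ is admissible on $\{r\ge r_0\}$ with $\omega=0$ and $\varepsilon=L/r$. If $\phi$ and $r^{-1/2}\phi$ are in $L^2$ and $(D+W-1)\phi=f+g$ on $\R^d\setminus\{0\}$, then
\begin{equation}\label{eq:unit}
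\mathcal N^2:=\mc\phi^2+\int\frac{|K\phi|^2}{r(1+r)^2}\,dx\le C\big(\mc f_*^2+\|g\|^2+\|g\|\|\phi\|\big),
\end{equation}
where $C$ depends only on $d,\nu_*,L$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal R:=\mc f_*+\|g\|$ is finite.

\emph{Step 1: near the origin.} For $r\le4r_0$ we have $r|W-1|\le\nu_*+8r_0\le(\kappa+\nu_*)/2$. Apply~\eqref{eq:hardy}, with $M=\epsilon=0$, to $\phi$ times a radial cutoff equal to $1$ for $r\le3r_0$ and to $0$ for $r\ge4r_0$. The term containing $W-1$ is absorbed, and
\begin{equation}\label{eq:inner}
\|r^{-1/2}K\phi\|_{L^2(r\le3r_0)}\le C\big(\|\phi\|_{L^2(3r_0\le r\le4r_0)}+\mathcal R\big).
\end{equation}

\emph{Step 2: away from the origin.} Let $\zeta=1-\chi(r/r_0)$. Then
\begin{equation}\label{eq:cut}
(D+W-1)(\zeta\phi)=\zeta f+\zeta g+\zeta'J\phi,\qquad \|\zeta\phi\|_{H^1}\le C(\|\phi\|+\mathcal R).
\end{equation}
Define $v,h,E,F$ from $\zeta\phi$, and set
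\[
Q=\int_{r_0}^\infty(1+b)|h|\sqrt E\,dr,\qquad e_i=2^{-i}\int_{r_0}^{2^i}E\,dr,\qquad
\mathcal M=\sup_{\rho\ge r_0}\frac1\rho\int_{r_0}^\rho E\,dr .
\]
These are finite by~\eqref{eq:L1}. Let $2^i\ge2\tau^8$. Integrate~\eqref{eq:V1} over $[r_0,2^i]$ and divide by $2^i$. Then add the integral of~\eqref{eq:V2} over $[2^i,\infty)$. The boundary terms $F(2^i)$ cancel, and we obtain
\[
e_i+\int_{2^i}^\infty\frac{|Kv|^2}{r^3}\,dr\le s_i:=CQ+\sum_{j\ge i}c_je_{j+1},\qquad
c_j=C\Big(2^{-j}+\sup_{[2^j,2^{j+1}]}\eta\Big).
\]
Here $\sum_{j\ge0}c_j\le C$ and the $e_j$ are bounded, so $s_i\to CQ$ as $i\to\infty$. Also
\[
s_i=s_{i+1}+c_ie_{i+1}\le(1+c_i)s_{i+1}.
\]
Hence $s_i\le CQ$, with a larger constant still independent of $\tau$. The smallest allowed $i$ has $2^i<4\tau^8$, and for it $\int_{r_0}^{2^i}E\le C\tau^8Q$. We conclude that
\begin{equation}\label{eq:outer}
\mathcal M+\int_{r_0}^\infty\frac{|Kv|^2}{r^3}\,dr\le C\tau^8Q .
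\end{equation}

\emph{Step 3: absorbing the cutoff error.} By~\eqref{eq:cut}, \eqref{eq:Phi}, \eqref{eq:L1} and the Cauchy--Schwarz inequality, applied on dyadic intervals for the term with $f$,
\[
Q\le C\tau\|\phi\|_{L^2(r\le2r_0)}\mathcal M^{1/2}+C_\tau\big(\mc f_*\mathcal M^{1/2}+\|g\|(\|\phi\|+\mathcal R)\big).
\]
By~\eqref{eq:Phi}, $\|\phi\|_{L^2(3r_0\le r\le4r_0)}\le Ce^{-c\tau}\mathcal M^{1/2}$. So~\eqref{eq:inner} gives
\[
\|\phi\|_{L^2(r\le2r_0)}\le Ce^{-c\tau}\mathcal M^{1/2}+C\mathcal R .
\]
The right-hand side of~\eqref{eq:outer} is therefore at most
\[
C\tau^9e^{-c\tau}\mathcal M+C_\tau\big(\mathcal R\mathcal M^{1/2}+\mathcal R^2+\|g\|\|\phi\|\big).
\]
Fix $\tau\ge\tau_0$ with $C\tau^9e^{-c\tau}\le\frac12$. Then the left-hand side of~\eqref{eq:outer} is at most $C(\mathcal R^2+\|g\|\|\phi\|)$. This controls the part of $\mathcal N$ coming from $r\ge2r_0$, where $\zeta=1$ and $\Phi\ge0$. The rest is controlled by~\eqref{eq:inner}.
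\end{proof}

\subsection{Bounds at all energies}

\begin{proposition}\label{prop:all}
Under the hypotheses of Theorem~\ref{thm:smoothing}, let $|\lambda|>m$, $\psi\in\D(H)$ and $(H-\lambda)\psi=f+g$. Then
\begin{multline}\label{eq:all}
\mathcal E_\lambda(\psi):=\vel(\lambda)\mc\psi^2+\mc{\Big(1-\frac m\lambda\beta\Big)\psi}^2+\int\frac{|K\psi|^2}{r(1+|\lambda|r)^2}\,dx\\
\le C\Big(\frac{\mc f_*^2}{\vel(\lambda)}+\frac{\|g\|^2}{|\lambda|-m}+\|g\|\|\psi\|\Big).
\end{multline}
\end{proposition}

\begin{proof}
All terms scale in the same way, so we may assume $\lambda>0$ and $p=1$. Then $\vel(\lambda)=1/\lambda$, $\lambda-m=\delta$ and $1\le\lambda\le\delta^{-1}\le2\lambda$. The function $\phi=S^{-1}\psi$ solves $(D+W-1)\phi=Sf+Sg$, and $|S|\le\delta^{-1/2}$. Put $\mathcal R=\delta^{-1/2}(\mc f_*+\|g\|)$. Lemma~\ref{lem:adm} and Proposition~\ref{prop:unit} give
\begin{equation}\label{eq:N1}
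\mathcal N^2\le C\big(\mathcal R^2+\delta^{-1/2}\|g\|\|\phi\|\big).
\end{equation}

To estimate $\|\phi\|$, let $\zeta=1-\chi(r/(2\kappa))$. On the support of $\zeta$ we have $|W|\le\frac12$ and $P_+\phi=\delta^{1/2}P_+\psi$. Since $\beta D$ is skew-adjoint, $\Re(D(\zeta\phi),\beta\zeta\phi)=0$. Testing the equation for $\zeta\phi$ against $\beta\zeta\phi$ therefore yields
\[
|(\zeta\phi,\beta\zeta\phi)|\le\tfrac12\|\zeta\phi\|^2+C(\mathcal R+\mathcal N)\|\zeta\phi\| .
\]
As $1=2P_+-\beta$ and $\|(1-\zeta)\phi\|\le C\mathcal N$, it follows that $\|\phi\|\le C(\delta^{1/2}\|\psi\|+\mathcal R+\mathcal N)$. Inserting this in~\eqref{eq:N1} gives
\[
\mathcal N^2\le C\big(\mathcal R^2+\|g\|\|\psi\|\big),
\]
which is bounded by the right-hand side of~\eqref{eq:all}.

It remains to check that $\mathcal E_\lambda(\psi)\le C\mathcal N^2$. For the first term use $|S|^2\le2\lambda$. For the second,
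\[
(\lambda-m\beta)S=\delta y^{-1/2}P_++\delta^{-1}y^{1/2}P_-
\]
has norm at most $2\lambda$. For the third, $K$ commutes with $S$, and $y^{-1}(1+r)^2\le C(1+\lambda r)^2$. The last inequality follows from $y^{-1}\le1+Cmr$ if $r\le1$, and from $y^{-1}\le2\lambda$ if $r\ge1$.
\end{proof}

Call an interval $I$ \emph{short} if $I$ or $-I$ is contained in $(m,\infty)\cap[|\lambda|/2,|\lambda|]$, where $\lambda$ is the endpoint of $I$ farthest from $0$. Then $|I|\le|\lambda|-m$. Taking $f=0$ and $g=(H-\lambda)\psi$ in~\eqref{eq:all}, we get
\begin{equation}\label{eq:short}
\mathcal E_\lambda(\psi)\le C|I|\|\psi\|^2\qquad\text{for }I\text{ short and }\psi=\one_I(H)\psi .
\end{equation}

\subsection{Proof of the smoothing estimates}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
By Lemma~\ref{lem:sa}, $H$ is self-adjoint and $\sigma_{\rm ess}(H)=\sigma(H_D)$. By Theorems~\ref{thm:massless} and~\ref{thm:massive} it has no eigenvalues. So $\sigma(H)=\sigma(H_D)$ and $\one_{[-m,m]}(H)=0$.

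Let $\psi=(H-z)^{-1}f$. Then $|\Im z|\|\psi\|^2\le\sqrt2\,\mc f_*\mc\psi$. Take $\lambda=\Re z$ if $m>0$. If $m=0$, let $\lambda$ be the one of $\pm|z|$ nearer to $z$. In both cases
\[
|z-\lambda|\le\sqrt2\,|\Im z|\le\sqrt2\,(|\lambda|-m).
\]
With $g=(z-\lambda)\psi$, inequality~\eqref{eq:all} gives
\[
\vel(\lambda)\mc\psi^2\le C\big(\vel(\lambda)^{-1}\mc f_*^2+\mc f_*\mc\psi\big),
\]
and~\eqref{eq:resolvent} follows.

Let $A_R=R^{-1/2}\one_{\{r\le R\}}\vel(H)^{1/2}$. Since $\vel\le\vel(\lambda)$ on a short interval $I$, \eqref{eq:short} gives $\|A_R\one_I(H)\|^2\le C|I|$. Up to a subset of $[-m,m]$, every bounded interval is a countable disjoint union of short ones. The quantity $\|A_R\one_I(H)\|^2=\|A_R\one_I(H)A_R^*\|$ is countably subadditive in $I$, so the same bound holds for all bounded intervals. Now~\eqref{eq:kato} gives~\eqref{eq:smoothing}. Finally $\vel(H)$ is injective, so the ranges of the $A_R^*$ have dense union. Hence the spectrum is purely absolutely continuous.
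\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
We claim that, for $I$ short and $\psi=\one_I(H)\psi$,
\begin{equation}\label{eq:gradshort}
\mc{\nabla\psi}^2+\int\Big(\frac{|\nabla_{\tan}\psi|^2}r+(d-3)\frac{|\psi|^2}{r^3}\Big)dx+\sup_{R>0}\frac1{R^2}\int_{r=R}|\psi|^2\,d\sigma\le C\lambda^2|I|\|\psi\|^2 .
\end{equation}
This implies the theorem. Indeed, let $A_0$ be $R^{-1}$ times the trace on $\{r=R\}$, or one of the operators
\[
R^{-1/2}\one_{\{r\le R\}}\nabla,\qquad r^{-1/2}\nabla_{\tan},\qquad \sqrt{d-3}\,r^{-3/2}
\]
followed by restriction to $\{r\ge1/n\}$. Then $A_0$ is $H$-bounded, so $A=A_0H^{-1}\one_{[\epsilon,\infty)}(|H|)$ is bounded. By~\eqref{eq:gradshort}, $\|A\one_I(H)\|^2\le C|I|$ for short intervals, and hence for all bounded intervals as before. Apply~\eqref{eq:kato} to $H\psi_0$, and let $\epsilon\to0$ and then $n\to\infty$. Fatou's lemma gives~\eqref{eq:gradient}.

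To prove~\eqref{eq:gradshort}, normalize $\lambda=1$. Then $m<1$ and $|I|\le1$. Put $\mathcal Q=|I|\|\psi\|^2$.

\emph{The region $r\ge\frac12$.} By~\eqref{eq:short},
\begin{equation}\label{eq:ext}
\int_{r\ge1/2}\Big(\frac{|\nabla_{\tan}\psi|^2}r+\frac{|\psi|^2}{r^3}\Big)dx\le C\int_{r\ge1/2}\frac{|K\psi|^2}{r^3}\,dx\le C\mathcal Q .
\end{equation}
Moreover
\[
\partial_r\psi=-JD\psi+\frac{K-\kappa}r\psi,\qquad D\psi=(1-m\beta)\psi+(H-1)\psi-V\psi,\qquad \|(H-1)\psi\|^2\le\mathcal Q .
\]
Together with~\eqref{eq:short} and~\eqref{eq:ext}, this gives $\mc{\one_{\{r\ge1/2\}}\nabla\psi}^2\le C\mathcal Q$.

\emph{The region $r\le1$.} Applying~\eqref{eq:short} to $\psi$, $H\psi$ and $H^2\psi$, we have
\begin{equation}\label{eq:local}
\|H^j\psi\|_{L^2(r\le3)}^2\le C\mathcal Q,\qquad j=0,1,2 .
\end{equation}
Fix $R\le1$ and $\sigma\in\{\frac12,1\}$, and put $\nu_2=0$ if $d=3$. For $0<r\le3$ define
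\begin{gather*}
\eta_*(r)=r+\one_{[R/2,R]}(r)+\sum_j\|rV_1\|_{L^\infty(\Omega_j)}\one_{[2^j,2^{j+1})}(r),\\
s=(\sigma-2\eta_*)_+,\qquad \gamma=\min(\kappa-\nu,\ \kappa-\nu_2-\sigma+\eta_*)>0 .
\end{gather*}
Both $\sup\eta_*$ and $\int_0^3\eta_*\,dr/r$ are bounded independently of $R$. Since $r|V|\le\min(\nu,\nu_2+\eta_*)$, distinguishing $s=0$ from $s>0$ shows that $r|V|+s\le\kappa-\gamma$.

The bounded weights $\varrho_n(r)=\exp\int_{\max(r,1/n)}^3s(t)\,dt/t$ satisfy $r|\varrho_n'|\le s\varrho_n$. They increase to a function comparable to $r^{-\sigma}$. For $\phi\in\D(H)$ supported in $\{r\le3\}$,
\[
|D(\varrho_n\phi)|\le(\kappa-\gamma)\frac{|\varrho_n\phi|}r+\varrho_n|(D+V)\phi| .
\]
So~\eqref{eq:hardyw} and monotone convergence give
\begin{equation}\label{eq:reg}
\int\gamma\,r^{-1-2\sigma}|\phi|^2\,dx\le C\int\gamma^{-1}r^{1-2\sigma}|(D+V)\phi|^2\,dx .
\end{equation}

First take $\sigma=\frac12$, so that $\gamma\ge c$. Apply~\eqref{eq:reg} to $\psi$ and to $H\psi$, each multiplied by a radial cutoff equal to $1$ for $r\le2$. By~\eqref{eq:local},
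\[
\|r^{-1}\psi\|_{L^2(r\le2)}^2+\|r^{-1}H\psi\|_{L^2(r\le2)}^2\le C\mathcal Q .
\]
In particular $\phi=\chi(r)\psi$ belongs to $H^1$, and $\|r^{-1}(D+V)\phi\|^2\le C\mathcal Q$.

Next take $\sigma=1$. Then $\gamma\ge c$ if $d\ge4$, and $\gamma\ge c\eta_*$ if $d=3$. In both cases
\[
\gamma\ge c\big(r+r|V|+\one_{[R/2,R]}+d-3\big).
\]
Applying~\eqref{eq:reg} to $\phi=\chi(r)\psi$, we obtain
\begin{equation}\label{eq:int}
\|r^{-1/2}V\phi\|^2+(d-3)\int\frac{|\phi|^2}{r^3}\,dx+\frac1{R^3}\int_{R/2\le r\le R}|\phi|^2\,dx\le C\mathcal Q .
\end{equation}
Hence $\|r^{-1/2}D\phi\|^2\le C\mathcal Q$. The operator $\nabla D^{-1}$ is a matrix of second-order Riesz transforms, and these are bounded on $L^2(|x|^{t}dx)$ for $|t|<d$~\cite{St}. Therefore
\[
\int_{r\le1}\frac{|\nabla\psi|^2}r\,dx\le\|r^{-1/2}\nabla\phi\|^2\le C\mathcal Q .
\]

This proves~\eqref{eq:gradshort} except for its last term. That term is controlled by~\eqref{eq:ext}, \eqref{eq:int} and the scaled trace inequality
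\[
\frac1{R^2}\int_{r=R}|\psi|^2\,d\sigma\le C\int_{R/2\le r\le R}\Big(\frac{|\nabla\psi|^2}R+\frac{|\psi|^2}{R^3}\Big)dx .\qedhere
\]
\end{proof}

\appendix

\section{Hardy inequalities and self-adjointness}\label{app:hardy}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
Let $u=\tilde\phi$ and $B=J(M\beta-i\epsilon)$. By~\eqref{eq:polar}, $B$ is bounded and Hermitian and anticommutes with $K$. The operator $D+M\beta-i\epsilon$ acts on $u$ as $J(\partial_r-B-K/r)$. If $u$ has compact support in $(0,\infty)$, then $\Re\int\ip{u'-Bu}{Ku}\,dr=0$, and so
\[
\|r^{1/2}(D+M\beta-i\epsilon)\phi\|^2=\int r|u'-Bu|^2\,dr+\int\frac{|Ku|^2}r\,dr .
\]
In general, apply this to $\chi_nu$ with $\chi_n=\chi(r/n)(1-\chi(nr))$. Since $\int|u|^2\,dr/r<\infty$, we have $\int r|\chi_n'u|^2\,dr\to0$. Fatou's lemma gives the same relation with ``$\ge$'', and~\eqref{eq:hardy} follows from $|K|\ge\kappa$.

If the outer terms of~\eqref{eq:hardy} are equal, then $u'=Bu$. By Gronwall's inequality, either $u=0$ or $|u|$ is bounded below near $r=0$. The latter contradicts $\int|u|^2\,dr/r<\infty$.

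Finally, by the Cauchy--Schwarz inequality the pointwise hypothesis implies
\[
r|D\phi|^2\le\kappa(\kappa-\gamma)\frac{|\phi|^2}r+\kappa\frac{r\,w^2}\gamma .
\]
Integrating and using~\eqref{eq:hardy} gives~\eqref{eq:hardyw}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sa}]
We follow~\cite{Ne,Ka83}. For $d\ge2$, Kato's inequality says that multiplication by $r^{-1/2}$ is bounded from $H^{1/2}$ to $L^2$, and hence from $L^2$ to $H^{-1/2}$. If $\psi\in\D(H)$, then $V\psi$ and $H_D\psi$ lie in $H^{-1/2}$, so $\psi\in H^{1/2}$. Symmetry follows from the duality between $H^{1/2}$ and $H^{-1/2}$.

Let $\nu<\kappa$ and $f\in L^2$. The map $\psi\mapsto(H_D\mp i)^{-1}(f-V\psi)$ sends $L^2(dx/r)$ into $H^{1/2}\subset L^2(dx/r)$. By~\eqref{eq:hardy} it is a contraction with constant $\nu/\kappa$. Its fixed point lies in $\D(H)$ and solves $(H\mp i)\psi=f$. Thus $H$ is self-adjoint and $r^{-1/2}(H-i)^{-1}$ is bounded. Moreover
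\[
(H-i)^{-1}-(H_D-i)^{-1}=-\big[r^{-1/2}(H_D+i)^{-1}\big]^*\,(rV)\,\big[r^{-1/2}(H-i)^{-1}\big].
\]
This operator is compact, because $r^{-1/2}\colon H^1\to L^2$ is compact. Weyl's theorem gives $\sigma_{\rm ess}(H)=\sigma(H_D)$.
\end{proof}

\section{Counterexamples}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix a unit vector $\xi\in\C^N$ with $\beta\xi=\xi$. Then $K\xi=\kappa\xi$, and $J\xi$ is pointwise orthogonal to $\xi$. Let $V=-q(r)+a(r)J\beta/r$ and $\tilde\psi=(u_1+u_2J)\xi$, with $q,a,u_1,u_2$ real. The equation $(H_D+V)\psi=\lambda\psi$ becomes
\[
u_1'=\frac{\kappa-a}ru_1+(q+\lambda+m)u_2,\qquad u_2'=-\frac{\kappa-a}ru_2-(q+\lambda-m)u_1 .
\]
The Pr\"ufer angle $\vartheta=\arg(u_1-iu_2)$ of a nonzero solution satisfies
\begin{equation}\label{eq:prufer}
\vartheta'=q-\frac{\kappa-a}r\sin2\vartheta+(\lambda-m)\cos^2\vartheta+(\lambda+m)\sin^2\vartheta .
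\end{equation}

(i) Let $\lambda=m=0$, $a=0$ and $\kappa<c'<c$. Choose $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$ and $c'\int\varphi>\kappa$. For $0\le s\le1$ put $q=sc'\varphi(n^{-1}\log r)/r$. For large $n$ we have $r|q|\le c$ and $r^2|q'|\le c$.

Take the solution with $\psi=\xi$ for $r\le1$, so that $\vartheta(1)=0$. For $s=0$ we have $\vartheta(e^n)=0$. For $s=1$ and large $n$, \eqref{eq:prufer} gives $\vartheta(e^n)\ge n(c'\int\varphi-\kappa)>\pi/2$. So $\vartheta(e^n)=\pi/2$ for some $s$. For $r\ge e^n$ we then have $u_1=0$, and $u_2$ is a multiple of $r^{-\kappa}$. If $d\ge3$, this is an eigenfunction. If $d=2$, take in addition $a=-\epsilon(1-\chi(e^{-n}r))$ with $\epsilon>0$ small. This preserves the bounds on $V$ and gives $u_2=O(r^{-1/2-\epsilon})$.

(ii) Let $a=\mu$, $k=\kappa-\mu$ and $\ell=k-\frac12$. We take $q$ bounded and supported in an interval $[r_1,r_2]\subset(0,\infty)$, so that (HE) holds. On $(0,r_1]$ the system is of Bessel type. Its solution with $(u_1,u_2)\sim(r^k,0)$ at zero depends continuously on $\lambda$, and for $\lambda=m$ it equals $(r^k,0)$. We first choose $q$ so that $\vartheta(r_2)>\pi$ at $\lambda=m$.

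If the first denominator is increased, take $q=c/r$ on $[r_1,r_2]$ with $c$ slightly larger than $k$. The relaxed condition holds if $r_2$ is small. Since $r\vartheta'\ge c-k$ on $[r_1,r_2]$, it suffices to take $r_1$ small enough.

If the second denominator is increased, take $q=c^2/(2mr^2)$ on $[r_1,r_2]$ with $c$ slightly larger than $\ell$. The relaxed condition holds if $r_1$ is large. By~\eqref{eq:prufer}, $Y=(2mr/c)\tan\vartheta$ satisfies
\[
rY'\ge c-2\ell Y+cY^2\ge(c-\ell)(1+Y^2).
\]
The continuous branch of $\arctan Y$ starting at $0$ crosses the multiples of $\pi/2$ together with $\vartheta$. So it suffices to take $r_2$ large enough.

Now replace $q$ by $sq$, $0\le s\le1$. At $\lambda=m$, the values of $\vartheta(r_2)$ for $s=1$ and $s=0$ differ by more than $\pi$. By continuity the same is true for some $\lambda\in(0,m)$. For this $\lambda$ the system has an exponentially decaying solution on $[r_2,\infty)$, given by modified Bessel functions. For some $s$ the two solutions have the same angle at $r_2$ modulo $\pi$, and they join to form an eigenfunction.

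(iii) and (iv) We construct the potential from the solution, in the manner of von Neumann--Wigner and Loss--Yau~\cite{LY}. Let $u$ be a nonzero real smooth radial solution of $-\Delta u=u$ on $\R^d$, and put
\[
\Psi=(1+D)(u\xi)=(u+u'J)\xi .
\]
Then $D\Psi=\Psi$, $0<|\Psi|^2=u^2+u'^2\le C(1+r)^{1-d}$, and $J\Psi$ is pointwise orthogonal to $\Psi$. Given a bounded $\eta\ge0$ vanishing near $0$, set
\[
V=\frac{\eta(r)}r\,\frac{(J\Psi)\Psi^*+\Psi(J\Psi)^*}{|\Psi|^2},\qquad
w(r)=\exp\Big(-\int_0^r\eta(t)\,\frac{dt}t\Big).
\]
Then $V$ is Hermitian, $|V|=\eta/r$, and $(D+V-1)(w\Psi)=0$.

For (iii) take $\eta=(\frac12+\frac1{\log r})\one_{\{r\ge e^3\}}$. Then $\eta<1\le\kappa$ and $w=O(r^{-1/2}/\log r)$, so $w\Psi$ is an eigenfunction.

For (iv), suppose that~\eqref{eq:smoothing} holds. Integrating the time derivative of $\|e^{-it(H-1)}\psi\|_{L^2(r\le1)}^2$ over $(0,\infty)$ gives
\[
\|\psi\|_{L^2(r\le1)}^2\le C\|\psi\|\|(H-1)\psi\|,\qquad\psi\in\D(H).
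\]
For $\psi=\chi(r/\rho)w\Psi$ we have $\|\psi\|^2\le C\rho$ and $\|(H-1)\psi\|^2\le Cw(\rho)^2/\rho$. Since $w(\rho)\to0$ as $\rho\to\infty$, this is a contradiction.

(v) Here $V=\mu J\beta/r$. The function $\phi=\chi(r)r^{-\mu}\xi$ satisfies $H\phi=0$ near the origin and belongs to $\D(H^2)$. With $\psi_0=(H-i)\phi$ we have
\[
\phi=i\int_0^\infty e^{-t}e^{-itH}\psi_0\,dt .
\]
If~\eqref{eq:gradient} held, Minkowski's inequality would make both $(d-3)\int r^{-3}|\phi|^2\,dx$ and $\sup_RR^{-2}\int_{r=R}|\phi|^2\,d\sigma$ finite. The first is infinite if $d\ge4$ and $\mu\ge\frac{d-3}2$. The second is infinite if $d=3$ and $\mu>0$.
\end{proof}

\begin{thebibliography}{CDXZ}
\small

\bibitem[AI]{AI} S.~Arita and K.~Ito, \emph{Elementary commutator method for the Dirac equation with long-range perturbations}, arXiv:2511.08209.

\bibitem[ACM]{ACM} N.~Arrizabalaga, L.~Cossetti and M.~Morales, \emph{On the point spectrum of electromagnetic Dirac operators}, arXiv:2509.03627.

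\bibitem[ADV]{ADV} N.~Arrizabalaga, J.~Duoandikoetxea and L.~Vega, \emph{Self-adjoint extensions of Dirac operators with Coulomb type singularity}, J. Math. Phys. \textbf{54} (2013), 041504.

\bibitem[BeG]{BG} A.~Berthier and V.~Georgescu, \emph{On the point spectrum of Dirac operators}, J. Funct. Anal. \textbf{71} (1987), 309--338.

\bibitem[BDF]{BDF} N.~Boussa\"id, P.~D'Ancona and L.~Fanelli, \emph{Virial identity and weak dispersion for the magnetic Dirac equation}, J. Math. Pures Appl. \textbf{95} (2011), 137--150.

\bibitem[BoG]{BoG} N.~Boussa\"id and S.~Gol\'enia, \emph{Limiting absorption principle for some long range perturbations of Dirac systems at threshold energies}, Comm. Math. Phys. \textbf{299} (2010), 677--708.

\bibitem[CD]{CD} F.~Cacciafesta and P.~D'Ancona, \emph{Endpoint estimates and global existence for the nonlinear Dirac equation with potential}, J. Differential Equations \textbf{254} (2013), 2233--2260.

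\bibitem[CDXZ]{CDXZ} F.~Cacciafesta, E.~Danesi, Y.~Xiong and J.~Zhang, \emph{Strichartz estimates for the massless Dirac-Coulomb equation}, arXiv:2612.26605.

\bibitem[CS]{CS} F.~Cacciafesta and \'E.~S\'er\'e, \emph{Local smoothing estimates for the massless Dirac-Coulomb equation in 2 and 3 dimensions}, J. Funct. Anal. \textbf{271} (2016), 2339--2358.

\bibitem[CV]{CV} F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds.~II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[CPV]{CPV} B.~Cassano, F.~Pizzichillo and L.~Vega, \emph{A Hardy-type inequality and some spectral characterizations for the Dirac-Coulomb operator}, Rev. Mat. Complut. \textbf{33} (2020), 1--18.

\bibitem[CFP]{CFP} L.~Cossetti, L.~Fanelli and F.~Pizzichillo, \emph{Relativistic virial operators}, arXiv:2603.22947.

\bibitem[DF]{DF} P.~D'Ancona and L.~Fanelli, \emph{Strichartz and smoothing estimates for dispersive equations with magnetic potentials}, Comm. Partial Differential Equations \textbf{33} (2008), 1082--1112.

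\bibitem[DO]{DO} P.~D'Ancona and M.~Okamoto, \emph{On the cubic Dirac equation with potential and the Lochak--Majorana condition}, arXiv:1706.06479.

\bibitem[Da]{Da} K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

\bibitem[DELV]{DELV} J.~Dolbeault, M.~J.~Esteban, M.~Loss and L.~Vega, \emph{An analytical proof of Hardy-like inequalities related to the Dirac operator}, J. Funct. Anal. \textbf{216} (2004), 1--21.

\bibitem[EGG]{EGG} M.~B.~Erdo\u{g}an, M.~Goldberg and W.~R.~Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, Comm. Math. Phys. \textbf{367} (2019), 241--263.

\bibitem[KOY03]{KOY03} H.~Kalf, T.~\=Okaji and O.~Yamada, \emph{Absence of eigenvalues of Dirac operators with potentials diverging at infinity}, Math. Nachr. \textbf{259} (2003), 19--41.

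\bibitem[KOY15]{KOY15} H.~Kalf, T.~\=Okaji and O.~Yamada, \emph{The Dirac operator with mass $m_0\ge0$: non-existence of zero modes and of threshold eigenvalues}, Doc. Math. \textbf{20} (2015), 37--64; erratum, Doc. Math. (2017).

\bibitem[Ka59]{Ka59} T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem[Ka66]{Ka66} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[Ka83]{Ka83} T.~Kato, \emph{Holomorphic families of Dirac operators}, Math. Z. \textbf{183} (1983), 399--406.

\bibitem[KLY]{KLY} V.~Khapre, K.~Lyu and A.~Yu, \emph{Sharp bound for embedded eigenvalues of Dirac operators with decaying potentials}, arXiv:2312.15866.

\bibitem[LY]{LY} M.~Loss and H.-T.~Yau, \emph{Stability of Coulomb systems with magnetic fields.~III}, Comm. Math. Phys. \textbf{104} (1986), 283--290.

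\bibitem[Ne]{Ne} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

\bibitem[RS]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics.~IV}, Academic Press, 1978.

\bibitem[St]{St} E.~M.~Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem[Th]{Th} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem[Vo]{Vog} V.~Vogelsang, \emph{Absence of embedded eigenvalues of the Dirac equation for long range potentials}, Analysis \textbf{7} (1987), 259--274.

\end{thebibliography}

\end{document}
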